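# Partitioning Simple Polygons into Greedily Routable Regions: Hardness and Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polygon is a greedily routable region (GRR) if a point inside it can always move closer to any destination inside it. Nöllenburg, Prutkin and Rutter gave a 2-approximation for partitioning a simple polygon into the fewest GRRs along a given triangulation. They asked whether the problem is NP-hard when the cuts follow a triangulation, when they are arbitrary diagonals, and when Steiner points are allowed.

We prove NP-hardness in all three settings. For the first two we give a polynomial-time approximation scheme. For the third we give a constant-factor approximation.

## 1 Introduction

In greedy geographic routing, a sensor passes each message to a neighbor that is nearer to the destination. This rule needs no routing tables, but it fails at local minima of the distance. Tan and Kermarrec [13] model a dense network as a polygonal region and divide it into *greedily routable regions* (GRRs), which have no such minima. Tables are then needed only between regions, so the number of regions should be small. They proved that minimizing this number is NP-hard for polygons with holes.

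Nöllenburg, Prutkin and Rutter [11] studied the problem for graph drawings and for simple polygons. For tree drawings with non-crossing contacts they found an exact polynomial-time algorithm. For a simple polygon that must be cut along a given triangulation, they obtained the ratio $2-1/\mathrm{OPT}$ by a reduction to Multicut in trees. They left open the complexity of this problem and of its versions with arbitrary diagonals and with Steiner points, and they asked for further approximation algorithms. We know of no later progress on these questions.

For simple polygons, minimum partitions into convex or star-shaped pieces can be computed in polynomial time, both without Steiner points [9] and with them [7, 1]. The first NP-hardness result for minimizing the number of pieces in a partition of a simple polygon is due to Abrahamsen and Stade [3], and concerns pieces of bounded size.

**Contributions.** We show that minimum GRR partition of simple polygons is NP-hard in each of the three settings (Theorems 1 and 2). Our reduction passes constraints back and forth between the two slopes of a valley. King and Krohn [10] used this kind of layout for terrain guarding.

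Next, we replace the factor 2 by $1+\delta$ for every $\delta>0$, also when all diagonals are allowed (Theorem 3). By our hardness results, no fully polynomial scheme exists unless P = NP. For a fixed triangulation, an approximation scheme also follows by combining the reduction in [11] with the Multicut scheme of Călinescu, Fernandes and Reed [6]. We borrow their idea of spending a few extra cuts to obtain bounded subproblems.

Finally, we give a constant-factor approximation for partitions with Steiner points (Theorem 4).

## 2 Preliminaries

All polygons are closed and simple, and input coordinates are rational. A *chord* of a polygon $Q$ is a segment that has its endpoints on $\partial Q$ and otherwise lies in the interior of $Q$. A *diagonal* is a chord between two vertices. The *normal ray* at an inner point of an edge is perpendicular to that edge and points out of the polygon.

### 2.1 Greedily routable regions

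**Definition 1 ([13]).** A polygon $Q$ is a *GRR* if for all distinct $s,t\in Q$ there is a segment $ss'\subseteq Q$ with $|s't|<|st|$.

Tan and Kermarrec characterize GRRs by their normal rays. We need the following form of one direction.

**Lemma 1.** *If a GRR $Q\subseteq P$ contains an inner point $p$ of an edge of $P$, then it contains no other point of the normal ray at $p$.*

*Proof.* A segment of $P$ starting at $p$ lies in the closed inner half-plane of the edge. It therefore gets no closer to any point of the ray. ∎

An *outer segment* of $Q$ has its endpoints on $\partial Q$ and is otherwise disjoint from $Q$. Together with one of the two boundary arcs between its endpoints, it bounds a polygon whose interior is disjoint from $Q$. We call this polygon its *pocket*.

Let $r$ be a reflex vertex of $Q$ whose edges leave $r$ in directions $e_1,e_2$. The *cone* of $r$ is the open set
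$$C_Q(r)=\{t:\langle t-r,e_1\rangle>0,\ \langle t-r,e_2\rangle>0\}.$$

**Lemma 2.** *Let $st$ be an outer segment of $Q$. If the arc of its pocket leaves $s$ at a non-acute angle with $st$, then some inner vertex $r$ of the arc is reflex in $Q$ and satisfies $t\in C_Q(r)$.*

*Proof.* Let $r$ be a point of the pocket farthest from $t$. The distance to $t$ increases as the arc leaves $s$, so $r\ne s,t$. Being a convex corner of the pocket, $r$ is a reflex vertex of $Q$. Both edges of the pocket at $r$ lie in the disk around $t$ through $r$, so both form acute angles with $rt$. ∎

**Lemma 3.** *A polygon $Q$ is a GRR if and only if $C_Q(r)\cap Q=\emptyset$ for every reflex vertex $r$.*

*Proof.* Suppose that $s,t$ violate Definition 1. Then no segment of $Q$ leaves $s$ at an acute angle with $st$. Replace $t$ by the first point of $Q$ after $s$ on $st$, and apply Lemma 2.

Conversely, let $Q$ be a GRR and suppose that $t\in C_Q(r)\cap Q$. For every closed disk $D$ centered at $t$, the set $Q\cap D$ is connected, because in each component the point nearest to $t$ must be $t$ itself. (Compare the disk characterization in [5].) Take a radius slightly smaller than $|rt|$. Both edges at $r$ enter $D$, say at $p_1$ and $p_2$. A simple path from $p_1$ to $p_2$ in $Q\cap D$, together with $p_1r$ and $rp_2$, forms a Jordan curve in $Q$.

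The ray from $r$ pointing away from $t$ meets this curve only in $r$, and it lies in the reflex angle at $r$. Hence the curve encloses the points near $r$ in the other angle. These points are outside $Q$, which is impossible for a simple polygon. ∎

Cutting along a chord creates no new reflex vertex and can only shrink the cones of the remaining ones. We thus recover the following fact, shown for diagonals in [11].

**Corollary 1.** *A chord of a GRR divides it into two GRRs.*

### 2.2 Types of partitions

A *GRR partition* of $P$ is a finite set of GRRs, called *pieces*, with disjoint interiors and union $P$. We consider three models.

1. In the *triangulation model*, the cuts are diagonals of a given triangulation.
2. In the *diagonal model*, the cuts are arbitrary non-crossing diagonals.
3. In the *Steiner model*, the pieces are arbitrary simple polygons.

**Observation 1.** *Let $a,b,c,d$ be distinct points in this cyclic order on $\partial P$. There are no two different pieces $Q,Q'$ with $a,c\in Q$ and $b,d\in Q'$.*

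Indeed, a path from $a$ to $c$ through the interior of $Q$ would meet a path from $b$ to $d$ through the interior of $Q'$.

## 3 NP-hardness for simple polygons

We first isolate a selection problem on a grid. We then place the rows of the grid alternately on the two slopes of a valley, so that normal rays enforce the constraints between consecutive rows.

### 3.1 A selection problem

Consider a grid with $H\ge2$ rows and $W$ columns. A *block* is a nonempty interval of cells in one row. We are given disjoint blocks, partitioned into *groups*. A group consists of two or three blocks of one row with no other block between them. A *link* joins two vertically adjacent cells that both lie in blocks. No cell belongs to two links.

**Problem 1 (Block Selection).** Can one block be selected from each group so that no link joins two selected blocks?

We call such a selection *valid*.

**Lemma 4.** *Block Selection is NP-hard.*

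*Proof.* De Berg and Khosravi [4] proved that 3SAT is NP-hard for formulas given with a crossing-free drawing of the following kind. The variables are disjoint segments of a horizontal line. Each clause has at most three literals, all positive or all negative. It is a horizontal segment above or below the line, respectively, joined to its variables by vertical *legs*.

By doubling legs, we may assume that every clause has exactly three. We may also assume that the clauses have distinct heights. Since the two half-planes are independent, we can place the negative legs of each variable to the left of its positive legs.

Create one row for the variables and one for each clause, in order of height. Give each leg two adjacent columns, in left-to-right order. There are three kinds of groups.

- A variable has a *true* block covering the columns of its negative legs and a *false* block covering those of its positive legs. A block that would be empty receives an unused column.
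- A clause has three blocks, one for the columns of each leg. No other leg passes between them, since the drawing has no crossings.
- In each row strictly between the ends of a leg, its two cells are two blocks forming a group.

Along each leg, join consecutive rows by links, using its two columns alternately.

Selecting one end block of a leg forces the choices along the leg and excludes the other end block. If some end block is not selected, we can choose in every intermediate group the block linked towards that end. Thus the only effect of a leg is to forbid selecting both of its end blocks. A clause can therefore select a block exactly when the corresponding literal is true. ∎

### 3.2 The gadgets

**The frame.** Let $N=8W+8$ and $\gamma(u)=(1/u,-u^2)$. Define
$$f(j,i)=\gamma\Big((-2)^{-j}\,\frac{N+i}{10N}\Big),\qquad 1\le j\le H,\quad 1\le i\le N.$$
These *frame vertices* lie on the curve $y=-1/x^2$. Odd rows lie on its left branch and even rows on its right branch, and the vertices of each row are consecutive. Join the frame vertices in order of their $x$-coordinates. The *frame* $F$ is the polygon between this polyline and the line $y=-1$.

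A link between the cells $(j,c)$ and $(j+1,c)$ has two *ports*: the *emitter* $e=f(j,8c)$ and the *target* $t=f(j+1,8c)$. Each port belongs to the block containing its cell.

**Lemma 5.**

1. *Every segment between frame vertices has slope at most $1/500$ in absolute value.*
2. *All vertices of $F$ except $f(1,N)$ are strictly convex.*
3. *For every link, the line $et$ rises from $e$ to $t$. Among the frame vertices on the same side of $e$ as $t$, all but $t$ lie strictly below this line.*

*Proof.* The segment between $\gamma(a)$ and $\gamma(b)$ has slope $ab(a+b)$, and all parameters have absolute value at most $1/10$. This proves (1).

For (3), write $t=\gamma(u)$, so that $e=\gamma(-2u)$. By symmetry assume $u>0$. The line $et$ is $y=2u^3x-3u^2$, and the height of $\gamma(s)$ above it is
$$-\frac{(s-u)^2(s+2u)}{s}.$$
The points to the right of $e$ have $s<-2u$ or $s>0$. For these the height is negative unless $s=u$.

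The same formula shows that the edge from $f(1,N)$ to $f(2,N)$ is tangent to the right branch. Both branches are strictly concave, so (2) follows. ∎

A block with columns $c,\dots,c'$ in row $j$ has the *feet* $f(j,8c-1)$ and $f(j,8c'+1)$. If its group has another block in later columns, then $f(j,8c'+3)$, $f(j,8c'+4)$, $f(j,8c'+5)$ form a *junction*. We denote the vertices of a junction by $v,m,v'$ from left to right in the plane, and call $m$ its *center*. Let $J$ be the number of junctions.

We now modify $F$, using a small parameter $\varepsilon>0$.

**Steps.** For each link, let $n$ be the upward vector obtained by rotating $t-e$ through a right angle. Replace the vertex $e$ by an edge from $e+\varepsilon n$ to $r=e-\varepsilon n$, where $r$ is joined to the neighbor of $e$ on the side of $t$. The upper endpoint of this *step* is convex, and its *base* $r$ is reflex. The emitter is the midpoint of the step, and its normal ray passes through $t$. By Lemma 1,
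$$\text{no piece contains both ports of a link.}\tag{1}$$

**Notches.** At each junction, put $q=m+\varepsilon(-1,2)$ and $q'=m+\varepsilon(1,2)$. Replace the path $v,m,v'$ by $v,q,m,q',v'$. The normal ray at $s=m+\frac12(q-m)$ passes through $s'=m+\frac56(q'-m)$. Hence
$$\text{no piece contains both } s \text{ and } s'.\tag{2}$$
Let $P_1$ be the frame with all steps and notches.

**Hooks.** Consider a junction. Let $a$ be the left foot of the block to its left, and let $b$ be the right foot of the block to its right. Put $d=b-v$, and let $d^\perp$ be its upward rotation through a right angle. Define
$$z=v-\varepsilon d,\qquad y=z-\varepsilon^2d^\perp,\qquad x=z-\varepsilon^2d.$$
Replace the edge $vq$ of $P_1$ by the path $v,z,y,x,q$. We call the polygon $vzyxqm$ the *left hook*. It is a thin sliver on top of $vm$ that extends beyond $v$ and ends in the downward barb $zyx$.

By strict convexity, $z$ lies at distance $\Theta(\varepsilon)$ above the frame, so the barb is outside $F$. The edge $xq$ passes above $z$ and $v$. Hence the boundary remains simple.

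Construct the *right hook* on $mv'$ symmetrically, with $a$ in place of $b$. Let $P_2$ be $P_1$ with both hooks added at every junction.

**The choice of $\varepsilon$.** We argue for a fixed frame and all sufficiently small $\varepsilon$. The properties we need concern orientations and intersections of segments, rays and cones. They are determined by the signs of bounded-degree polynomials in $\varepsilon$ with rational coefficients of polynomial bit length. By Cauchy's root bound, these signs are constant on $(0,2^{-B}]$ for a polynomially bounded $B$. With $\varepsilon=2^{-B}$, both polygons can be constructed in polynomial time.

**Lemma 6.** *Let $Q$ be one of the polygons obtained by cutting $P_1$ or $P_2$ along non-crossing diagonals between frame vertices that are not ports.*

1. *If $f(1,N)$ is a reflex vertex of $Q$, its cone misses $Q$.*
2. *If $Q$ contains the base of a step but not the corresponding target, the cone of the base misses $Q$.*
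3. *If the neighbors of a center $m$ in $Q$ are $q$ and a frame vertex to the right of $m$, the cone of $m$ misses $Q$. The mirrored statement holds as well.*

*Proof.* Both polygons lie within distance $O(\varepsilon)$ of $F$.

(1) By Lemma 5(1), the cone is nearly vertical, and its closure meets $F$ only at the apex. Near the apex both polygons agree with $F$.

(2) Assume that $t$ is to the right of $e$. The cone of the base $r$ is spanned by $t-e$ and the upward normal of the descending edge that leaves $r$ to the right. As $\varepsilon\to0$, its closure tends to a cone with apex $e$ that points to the right and lies on or above the line $et$. By Lemma 5(3), this limit meets $F$ only in $e$ and $t$. So the cone of $r$ can meet $Q$ only arbitrarily close to one of these points.

Near $e$, the part of $Q$ to the right of $r$ lies under the descending edge and misses the cone. All cuts keep a fixed distance from $t$, so $Q$ avoids a fixed neighborhood of $t$.

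(3) Let $(1,\sigma)$ be the direction from $m$ to its right neighbor. The cone is spanned by $(2,1)$ and $(-\sigma,1)$. By Lemma 5(1), its closure meets $F$ only in $m$, so it can meet $Q$ only close to $m$.

There $\partial Q$ consists of three edges. The edge leaving $m$ to the right has negative inner product with $q-m$. The two edges at $q$ lie in the half-plane $\langle\,\cdot-m,(1,\sigma)\rangle\le0$. Thus the cone misses $\partial Q$. Being connected and unbounded, it misses $Q$. ∎

### 3.3 Cuts along a triangulation

**Theorem 1.** *In the triangulation model, it is NP-complete to decide whether a simple polygon has a GRR partition with at most $k$ pieces.*

*Proof.* Membership in NP follows from Lemma 3. For hardness we use $P_1$ and $k=J+1$.

Let $a$ and $b$ be the leftmost and rightmost feet of a group. For a group with one center $m$, insert the diagonals $ab,am,mb$. For a group with centers $m_1,m_2$ from left to right, let $c$ be the frame vertex following $m_1$, and insert
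$$ab,\quad am_1,\quad m_1b,\quad cb,\quad cm_2,\quad m_2b.$$
Complete these diagonals to a triangulation in any way. No diagonal can then join two centers. The *cap* of a block is the polygon containing its ports that is cut off by $am$ or $mb$, respectively by $am_1$, $cm_2$ or $m_2b$.

Suppose that a valid selection exists. In a group of two blocks, cut off the cap of the unselected block. In a group of three blocks, use the following cuts.

| Selected block | Cuts |
|---|---|
| left | $m_1b$ and $cm_2$ |
| middle | $am_1$ and $m_2b$ |
| right | $am_1$ and $cm_2$ |

This gives $J+1$ pieces. The piece containing the bottom edge contains exactly the ports of the selected blocks. Every other piece contains ports of at most one row. Hence no piece contains both ports of a link. Each center has exactly one incident cut, so every reflex vertex of every piece is covered by Lemma 6. By Lemma 3, all pieces are GRRs.

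Conversely, consider a GRR partition with at most $J$ cuts. By (2), every center has an incident cut. Since no diagonal joins two centers, every center has exactly one, and there are no other cuts. Let $Q_0$ be the piece containing the bottom edge. Call a block *intact* if all its ports lie in $Q_0$.

Every group has an intact block. With two blocks, the single cut lies in at most one cap, and the other block is intact. With three blocks, suppose that the left one is not intact. Then the cut at $m_1$ lies in its cap. The cut at $m_2$ lies in at most one of the other two caps, and the remaining block is intact.

Select an intact block from each group. By (1), this selection is valid. ∎

### 3.4 Arbitrary diagonals and Steiner points

Without a prescribed triangulation, one long cut could serve two notches and also separate the two slopes. The hooks prevent this by confining the pieces that contain them.

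Consider a junction of $P_2$, with $a$ and $b$ as in the definition of its hooks. Let $p$ be the midpoint of $zy$, and let $p'$ be the corresponding point of the right hook. The normal ray at $p$ runs parallel to $vb$, at distance $\Theta(\varepsilon^2)$ below it. By strict convexity, this ray contains a chord of $P_2$ that begins on the frame edge just left of $v$ and ends on the frame edge just right of $b$.

Call the boundary arc cut off by this chord, which contains $p$, the *zone* of $p$. A piece containing $p$ is connected and avoids the chord by Lemma 1. It therefore meets $\partial P_2$ only in the zone of $p$. The symmetric statement holds for $p'$. The only ports in the zone of $p$ are those of the block to the right, and the only ports in the zone of $p'$ are those of the block to the left.

**Lemma 7.** *In every GRR partition of $P_2$ in the Steiner model, two pieces can be assigned to each junction so that:*

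1. *the $2J$ assigned pieces are distinct, and none meets the bottom edge;*
2. *all ports contained in the two pieces of a junction belong to one block adjacent to that junction.*

*Proof.* Choose pieces $Q\ni p$ and $Q'\ni p'$.

If $Q\ne Q'$, assign these two. Along the boundary, the ports of the left block come first, then $p$, then $p'$, then the ports of the right block. By Observation 1, it cannot happen that $Q$ contains a port of the right block and $Q'$ a port of the left block. This gives (2).

If $Q=Q'$, this piece is confined to both zones and contains no port. It misses one of the notch points $s,s'$, which therefore lies in another piece $Q''$. By Observation 1, $Q''$ meets the boundary only between $p$ and $p'$. Assign $Q$ and $Q''$.

In both cases each assigned piece meets the boundary arc from $v$ to $v'$. It meets neither the corresponding arc of another junction nor the bottom edge, since these are outside both zones. This gives (1). ∎

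**Theorem 2.** *Deciding whether a simple polygon has a GRR partition with at most $k$ pieces is NP-complete in the diagonal model and NP-hard in the Steiner model.*

*Proof.* Membership in NP for the diagonal model again follows from Lemma 3. For hardness we use $P_2$ and $k=2J+1$.

Suppose that there is a partition with at most $k$ pieces in the Steiner model. By Lemma 7, exactly one piece $Q_0$ is unassigned. A group with $g$ blocks has $g-1$ junctions, so it has a block all of whose ports lie in $Q_0$. By (1), these blocks form a valid selection.

Conversely, take a valid selection. If the selected block of a group lies to the left of a junction, cut along the diagonals $vb$ and $mv'$. One resulting piece is the right hook. The other is the polygon $z,y,x,q,m,v',\dots,b$, which unites the left hook with the block to the right. If the selected block lies to the right, cut symmetrically.

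These diagonals do not cross, and they produce $2J+1$ pieces. The piece containing the bottom edge contains exactly the ports of the selected blocks. As before, no piece contains both ports of a link.

Lemma 6 covers all reflex vertices of the pieces except $z$ and its mirror image. The cone of $z$ is the open quadrant spanned by $d$ and $-d^\perp$. In the piece containing $z$, the edges $zy$ and $yx$ lie in the half-plane $\langle\,\cdot-z,d\rangle\le0$, and all other edges lie on or above the line $vb$. So this cone misses the piece as well. By Lemma 3, we have a GRR partition in the diagonal model.

The two directions together prove hardness in both models. ∎

## 4 Approximation algorithms

Let $P$ be a polygon with vertices $p_1,\dots,p_n$ in boundary order.

### 4.1 An approximation scheme for cuts along diagonals

We treat the triangulation model and the diagonal model together. A cut on the boundary of a piece is a *lower cut* of that piece unless it separates the piece from the edge $p_1p_n$.

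**Lemma 8.** *Let $c\ge2$ be an integer. In both models, a GRR partition with $k$ pieces has a refinement with at most $k+(k-1)/(c-1)$ pieces, each of which is a GRR with at most $2c-2$ lower cuts.*

*Proof.* Extend the $k-1$ cuts to a triangulation by allowed diagonals. Root its dual tree at the triangle containing $p_1p_n$, so that each node has at most two children.

Process the nodes bottom-up. The *load* of a node is a sum over its children: a child contributes 1 if the edge to it is cut, and its own load otherwise. If a non-root node has load at least $c$ and the edge to its parent is uncut, cut this edge. Every child then contributes at most $c-1$, so every piece has at most $2c-2$ lower cuts.

Suppose that $h$ cuts were added. The piece below each of them has at least $c$ lower cuts, and every cut is a lower cut of only one piece. Hence $ch\le k-1+h$. All pieces are GRRs by Corollary 1. ∎

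**Theorem 3.** *For every $\delta\in(0,1]$, a GRR partition with at most $(1+\delta)\,\mathrm{OPT}$ pieces can be computed with $n^{O(1/\delta)}$ arithmetic operations, both in the triangulation model and in the diagonal model. Unless P = NP, neither model has a fully polynomial-time approximation scheme.*

*Proof.* Put $c=1+\lceil1/\delta\rceil$. By Lemma 8, it suffices to find a smallest GRR partition whose pieces have at most $2c-2$ lower cuts. We use dynamic programming over subpolygons, as in [9].

Let $p_ip_j$, with $i<j$, be an allowed diagonal or the edge $p_1p_n$. Let $g(i,j)$ be the size of a smallest such partition of the polygon $p_i\dots p_j$, with $p_ip_j$ in the role of $p_1p_n$. The piece adjacent to $p_ip_j$ is determined by its lower cuts. Therefore
$$g(i,j)=\min\Big(1+\sum_{\ell=1}^{h}g(i_\ell,j_\ell)\Big).$$
The minimum ranges over $0\le h\le2c-2$ and $i\le i_1<j_1\le\dots\le i_h<j_h\le j$. We require that the segments $p_{i_\ell}p_{j_\ell}$ are allowed diagonals other than $p_ip_j$, and that the piece they leave at $p_ip_j$ is a GRR. There are $n^{O(c)}$ choices, and Lemma 3 tests each in polynomial time. The entry $g(1,n)$ yields the partition.

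Finally, $\mathrm{OPT}\le n-2$. A fully polynomial scheme with $\delta=1/n$ would thus solve the problems of Theorems 1 and 2 exactly. ∎

### 4.2 A constant-factor approximation with Steiner points

As in the work of Abrahamsen and Rasmussen on pieces of bounded size [2], we first divide the boundary greedily to obtain a lower bound. We then spend a constant number of pieces per boundary arc. Vertices of angle $180^\circ$ are ignored throughout.

An arc $A$ of $\partial P$ is *calm* if $C_P(r)\cap A=\emptyset$ for every reflex vertex $r$ in its relative interior. Single edges are calm, and so are subarcs of calm arcs.

**Lemma 9.** *A set $S$ of at most $4\,\mathrm{OPT}$ vertices that divides $\partial P$ into calm arcs can be computed in polynomial time.*

*Proof.* An optimal partition with $k$ pieces divides $\partial P$ into maximal arcs, each on the boundary of one piece. These arcs are calm by Lemma 3. By Observation 1, the sequence of their pieces has no subsequence $Q,Q',Q,Q'$. A sequence on $k$ symbols with this property and without immediate repetitions has length at most $2k-1$ [8].

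Replace each division point inside an edge by both endpoints of that edge, and add $p_1$. This gives at most $4k$ calm arcs that end at vertices. Starting at $p_1$ and repeatedly taking the longest calm arc that ends at a vertex uses no more arcs. ∎

A *wall* is a closed arc of $\partial P$ that avoids $S$. Let $r$ be a reflex vertex of $P$ on a wall. Its exterior angle is at least $90^\circ$, since otherwise its own edges would enter its cone. Consequently,
$$C_P(r)\text{ lies in the exterior angle at } r \text{ and misses every wall containing } r.\tag{3}$$

In the next three lemmas, all polygons arise from $P$ by repeated cuts along chords, and their reflex vertices lie on walls. If such a polygon $Q$ is not a GRR, then by Lemma 3 and (3) it has an outer segment $rt$ with $t\in C_Q(r)$. We call this a *bad segment*. The ray from $r$ through $t$ never returns to the wall of $r$. Since cones are open, we may choose this ray to avoid any given finite set of points other than $r$.

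A *one-wall polygon* is bounded by a wall $W$ and a chain $\Gamma$ of at most three further edges whose inner corners are convex.

**Lemma 10.** *A one-wall polygon $Q$ can be partitioned into $O(1)$ GRRs.*

*Proof.* If $\Gamma$ is a single edge, we call $Q$ an *ear*. Every ear is a GRR. Otherwise some cone would contain a ray, not parallel to $\Gamma$, that enters and leaves $Q$. One of these two crossings would lie on $W$, contradicting (3).

Now let $\Gamma$ have two or three edges. Let $\pi$ be the shortest path in $Q$ between the endpoints $p,q$ of $W$. Let $r_1,\dots,r_m$ be the vertices of $Q$ in its relative interior, in order. They are reflex vertices on $W$. The chains $\pi$ and $\Gamma$ bound a polygon $G$ whose angle at each $r_i$ is at least $180^\circ$. If $m\le1$, cut off at most two ears along $\pi$ and triangulate $G$.

Suppose that $m\ge2$. At $r_1$, the angle of $G$ contains an open half-plane, and the exterior angle of $Q$ lies in the opposite closed half-plane. By slightly perturbing the inner normal of the latter, we find a direction $n$ in the cone of $r_1$ such that $-n$ points into $G$. Cut from $r_1$ in direction $-n$. This cut cannot end on $\pi$, since it would then bound a polygon with at most two convex corners. Make the analogous cut from $r_m$, stopping at $\Gamma$ or at the first cut.

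The two outer parts each consist of at most one ear, along $pr_1$ or $r_mq$, and a polygon with $O(1)$ corners, which we triangulate. The middle part $Q'$ is bounded by the part of $W$ from $r_1$ to $r_m$ and by a chain $\Gamma'$ all of whose corners are convex.

We claim that $Q'$ is a GRR. Otherwise it has a bad segment $rt$, with $t$ in the relative interior of $\Gamma'$. The arc of the pocket passes through one end of the wall, say $r_1$. The ray from $r_1$ in direction $n$ enters the pocket and avoids $W$. So it first meets the boundary of the pocket at a point $x$ of $\Gamma'$ or of $rt$.

The segment $r_1x$ cuts off a polygon bounded by $r_1x$, a part of $\Gamma'$ and possibly a part of $rt$. Its angle at $r_1$ is straight, and its angles at the corners of $\Gamma'$ that it passes are reflex. Only $x$ and $t$ can be convex corners, a contradiction. ∎

A *corridor* is a polygon bounded by two disjoint walls and two segments, its *doors*, with convex corners at all four door endpoints. A door $ab$ is a *window with pivot $a$* if $a$ is a reflex vertex of $P$ and the normal of $ab$ towards the side of the corridor is a direction of $C_P(a)$.

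**Lemma 11.** *Let both doors of a corridor $M$ be windows, and let $rt$ be a bad segment of $M$. Then $t$ lies on a door whose non-pivot end is on the wall of $r$.*

*Proof.* Let $\Pi$ be the pocket of $rt$. Its arc follows the wall of $r$ to a door $w=ab$ with pivot $a$.

The arc cannot continue into the relative interior of the other door $w'$. If it did, $\Pi\cup M$ would be bounded by $rt$, a part of $w'$ and a part of the wall of $r$. The ray from $r$ would enter this polygon at $t$ and could leave only through that wall.

Suppose that the statement fails. Then $a$ is an inner point of the arc. Let $L$ be the wall of $a$ and $R$ the wall of $b$. Let $h$ and $h'$ be the two rays from $a$ perpendicular to $w$, where $h$ points into $C_P(a)$. Both start into $\Pi$. Let $x$ and $x'$ be their next points on $\partial\Pi$. Neither point lies on $w$.

By (3), $x\notin L$. Moreover, $x'\notin R$. Otherwise Lemma 2, applied to $ax'$, would give a reflex vertex on $R$ whose cone contains $x'\in R$. Since $a$ lies between $x$ and $x'$ and not on $rt$, the two points cannot both lie on $rt$. Hence $x\in R$ or $x'\in L$.

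If $x\in R$, then $ax$ cuts off a part of $\Pi$ bounded by $ax$, $w$ and an arc of $R$. The ray $h'$ starts into this part, which forces $x'\in R$. If $x'\in L$, then $h$ starts into the part bounded by $ax'$ and an arc of $L$, which forces $x\in L$. Both conclusions were excluded. ∎

To produce windows, we use a step familiar from minimum-link paths [12].

**Advancing a door.** Let $w,w'$ be the doors of a corridor. Choose an inner point $s$ of $w$ that lies on no line through two vertices of the corridor, except the line of $w$. If a chord joins $s$ to an inner point of $w'$, it splits the corridor into two one-wall polygons, and we say that the step *finishes*.

Otherwise, rotate a ray about $s$ from one end of $w$ to the other. Its first boundary point starts on one wall and ends on the other, so it must jump between them. At this jump the ray grazes a reflex vertex $a$ of one wall and continues to an inner point $b$ of an edge of the other. Both edges at $a$ lie strictly on one side of the ray.

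The chords $sa$ and $ab$ cut off two one-wall polygons. What remains is a corridor with doors $ab$ and $w'$, in which $ab$ is a window with pivot $a$. The one-wall polygon adjacent to $ab$ is the *flap* of this window. It is bounded by $sb$, a part of $w$ and a part of the wall of $b$.

**Lemma 12.** *A corridor can be partitioned into $O(1)$ GRRs.*

*Proof.* Start with a door $w_0$ and advance it repeatedly, obtaining windows $w_1,w_2,\dots$, without yet making any cuts. Call $w_j$ *visible* if the part of the corridor between $w_0$ and $w_j$ has a chord joining inner points of these two segments. Such a chord splits that part into two one-wall polygons.

Stop when a step finishes or a window is not visible. Each step uses up a reflex vertex, so this happens within $n$ steps. If a step finishes, the whole corridor splits into at most four one-wall polygons. If $w_j$ is the first window that is not visible, the part before $w_j$ splits into at most four one-wall polygons: at most two before $w_{j-1}$, and two from the last step.

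In the latter case, treat the other door of the remaining corridor in the same way. Altogether we obtain at most eight one-wall polygons, to which Lemma 10 applies, and possibly a corridor $M$ between two windows. It remains to show that $M$ is a GRR.

Suppose that $rt$ is a bad segment of $M$ whose ray avoids all other vertices and all door endpoints. By Lemma 11, $t$ lies on a door, say $w_j$, whose non-pivot end is on the wall of $r$. The argument for the other door $w'$ is the same.

The ray reaches $t$ from inside the flap of $w_j$. It starts outside the flap, avoids the wall of $r$, and crosses the line of $w_j$ only once. So it enters the flap at an inner point $t'$ of $w_{j-1}$.

If $j>1$, apply Lemma 11 to the corridor between $w_{j-1}$ and $w'$. The ray first meets this corridor on one of its doors. That door is not $w'$, because the ray does not meet $M$ between $r$ and $t$. Hence $rt'$ is a bad segment of the larger corridor, and the non-pivot end of $w_{j-1}$ is on the wall of $r$. We can therefore repeat the argument.

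It follows that the ray passes from $w_0$ to $w_j$ through the successive flaps. So $w_j$ is visible, a contradiction. ∎

**Theorem 4.** *In the Steiner model, a GRR partition of a simple polygon with $O(\mathrm{OPT})$ pieces can be computed in polynomial time.*

*Proof.* Compute $S$ by Lemma 9. Choose a direction in which no two vertices are aligned, and call it vertical. Form the vertical trapezoidal decomposition of $P$, and draw the middle vertical chord of each trapezoid. These middle chords alone divide $P$ into cells, each containing exactly one vertex of $P$. The dual tree of the cells has maximum degree three.

Mark the cells of the vertices in $S$. Also mark the branching nodes of the smallest subtree that connects them. At most $2|S|$ cells are marked. Each has at most one reflex vertex and splits into at most two convex pieces.

The unmarked cells form at most $6|S|$ components. Each component has at most two marked neighbors, since otherwise it would contain a branching node. It is therefore an ear or a corridor. Lemmas 10 and 12 give $O(|S|)=O(\mathrm{OPT})$ pieces in total.

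The construction uses polynomially many shortest-path and visibility computations. Only the windows are constructed iteratively. When advancing a door, we can choose $s$ among $O(n^2)$ equally spaced points. Its image $b$ is a projection through an input vertex onto an input edge. Each step thus increases the bit length by an additive polynomial amount, and the running time is polynomial. ∎

## 5 Conclusions

Minimum GRR partition is NP-hard for simple polygons in the triangulation, diagonal and Steiner models. This answers the three hardness questions of [11]. The first two models admit a polynomial-time approximation scheme, but no fully polynomial one unless P = NP. The Steiner model admits a constant-factor approximation.

### Open questions

We have not obtained an approximation scheme for the Steiner model, and the constant in Theorem 4 is large. We also do not know whether this model is in NP. A possible obstacle is that the closely related shortest self-approaching paths can contain non-algebraic curves [5].

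The coordinates in our reduction have polynomial bit length but exponential magnitude. Does the problem remain hard on a grid of polynomial size? Finally, can Theorem 4 be extended to polygons with holes?

## References

[1] M. Abrahamsen, J. Blikstad, A. Nusser, and H. Zhang. Minimum star partitions of simple polygons in polynomial time. In *STOC 2024*, pages 904–910.

[2] M. Abrahamsen and N. L. Rasmussen. Partitioning a polygon into small pieces. In *SODA 2025*, pages 3562–3589.

[3] M. Abrahamsen and J. Stade. Hardness of packing, covering and partitioning simple polygons with unit squares. arXiv:2404.09835, 2024.

[4] M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. *Int. J. Comput. Geom. Appl.*, 22(3), 2012.

[5] P. Bose, I. Kostitsyna, and S. Langerman. Self-approaching paths in simple polygons. In *SoCG 2017*; arXiv:1703.06107.

[6] G. Călinescu, C. G. Fernandes, and B. Reed. Multicuts in unweighted graphs and digraphs with bounded degree and bounded tree-width. *J. Algorithms*, 48(2):333–359, 2003.

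[7] B. Chazelle and D. Dobkin. Optimal convex decompositions. In *Computational Geometry*, pages 63–133, 1985.

[8] H. Davenport and A. Schinzel. A combinatorial problem connected with differential equations. *Amer. J. Math.*, 87:684–694, 1965.

[9] J. M. Keil. Decomposing a polygon into simpler components. *SIAM J. Comput.*, 14(4):799–817, 1985.

[10] J. King and E. Krohn. Terrain guarding is NP-hard. *SIAM J. Comput.*, 40(5), 2011.

[11] M. Nöllenburg, R. Prutkin, and I. Rutter. Partitioning graph drawings and triangulated simple polygons into greedily routable regions. arXiv:1509.05635; preliminary version in *ISAAC 2015*, pages 637–649.

[12] S. Suri. A linear time algorithm for minimum link paths inside a simple polygon. *Comput. Vision Graph. Image Process.*, 35(1):99–110, 1986.

[13] G. Tan and A.-M. Kermarrec. Greedy geographic routing in large-scale sensor networks: A minimum network decomposition approach. *IEEE/ACM Trans. Networking*, 20(3):864–877, 2012.
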